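\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Position distribution of an active Brownian particle on the plane:\\ the whole disk at short times and its edge at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An active Brownian particle on the plane stays inside a uniformly expanding disk. For a fixed initial orientation, we obtain the short-time asymptotics of the joint distribution of its coordinates $x$ and $y$ everywhere inside this disk, including the pre-exponential factor. The result is explicit in elliptic functions. We prove that the optimal path is unique for $y\neq0$ and that there are exactly two optimal paths for $y=0$. The large deviation function has a first-order dynamical phase transition along the whole diameter $y=0$ and no other singularity inside the disk. We also obtain the asymptotics of the distribution at the edge of the disk, with the prefactor, for every direction and at any fixed time. This proves the conjecture of Majumdar and Meerson that the essential singularity at the edge persists at all times. Its strength, however, differs from the short-time prediction by a time-dependent factor, which we find exactly.
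\end{abstract}

\maketitle

\section{Introduction}

A self-propelled particle remembers its direction of motion for a finite time, and this memory makes its position statistics anisotropic and non-Gaussian \cite{Bechinger}. A standard model is the active Brownian particle (ABP), which moves on the plane at a constant speed $v_0$ in a diffusing direction $\phi$:
\begin{equation}
\dot x=v_0\cos\phi,\qquad \dot y=v_0\sin\phi,\qquad \phi(t)=\sqrt{2D}\,B(t).
\end{equation}
Here $B$ is a standard Brownian motion, and $x(0)=y(0)=\phi(0)=0$. The position distribution $P(x,y,t)$ is supported on the disk of radius $v_0t$. We write
\begin{equation}
P=\frac{\Phi(X,Y)}{v_0^2t^2},\qquad Z=X+iY=\frac{x+iy}{v_0t},\qquad \epsilon=2Dt .
\end{equation}
The density $\Phi$ is even in $Y$ and depends on time only through $\epsilon$.

The problem of finding $P$ goes back to Mumford \cite{Mumford}. Its Fourier and Laplace transforms are series of Mathieu functions \cite{Kurzthaler,Basu2019}, which are hard to invert. Basu \textit{et al.} \cite{Basu2018} described the typical fluctuations at short times. The long-time large deviations were found in Refs.~\cite{Pietzonka,Basu2019}.

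The closest earlier work is that of Majumdar and Meerson \cite{MM}. Using the optimal fluctuation method (OFM), they wrote $-\ln\Phi\simeq s(X,Y)/\epsilon$ for $\epsilon\to0$. They calculated the rate functions of the two marginal distributions, and $s(X,Y)$ near the zero-noise point $Z=1$. The rest of the disk and the prefactors were left open. They also found essential singularities at the edge of the support and argued that these should be present at all times.

The ABP is equivalent to a planar wormlike chain with one clamped end \cite{Shee}. Results on this chain include the radial distribution for weak bending \cite{WF}, an effective-medium approximation for the end position \cite{BMF}, and closure probabilities in the stiff limit \cite{YS,Guerin}. The optimal paths are Euler elasticae with one clamped and one hinged end. Formulas for such elasticae are classical, see \textit{e.g.} Ref.~\cite{Mikata}. But many elasticae reach the same point, and the difficulty is to decide which has the least action. This question has been studied for two clamped ends \cite{Sachkov,SS,MW} and solved for two hinged ends \cite{Yoshizawa}. We are not aware of a solution in the mixed case.

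Here we obtain three results. The first is the complete rate function. Let $\psi(\sigma)$ describe a pendulum released from rest at an angle $0<a<\pi$,
\begin{equation}\label{pend}
\psi''=-\sin\psi,\qquad \psi(0)=a,\qquad \psi'(0)=0 .
\end{equation}
For $u>0$ define
\begin{equation}\label{defs}
b=\sin a,\quad c=\cos a,\quad S=\sin\psi(u),\quad C=\cos\psi(u),\quad
\xi+i\eta=\int_0^u e^{i\psi}d\sigma,\quad q=\xi-cu .
\end{equation}
Equation~(\ref{elliptic}) expresses these quantities through elliptic functions. Then, for $Y\ge0$,
\begin{equation}\label{rate}
X=\frac{\xi C+\eta S}{u},\qquad Y=\frac{\eta C-\xi S}{u},\qquad s=uq,\qquad 0<u\le u_*(a),
\end{equation}
where $u_*(a)$ is the first positive zero of $Y$. Every point with $|Z|<1$ and $Y\geq0$ corresponds to \emph{exactly one} such pair $(a,u)$. The function $s$ is analytic for $Y\ne0$. It has a corner along the whole diameter $Y=0$, with
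\begin{equation}\label{nu}
\nu(X)\equiv-\partial_Ys(X,0^+)=-u^2S\big|_{u=u_*}>0 .
\end{equation}

The second result is the density itself. As $\epsilon\to0$,
\begin{equation}\label{bulk}
\Phi(X,Y)\simeq\frac{u^3}{\pi\epsilon}\sqrt{\frac b\Gamma}\,
\Big[1+e^{-2\nu(X)|Y|/\epsilon}\Big]\,e^{-uq/\epsilon},
\end{equation}
where $(a,u)$ corresponds to the point $(X,|Y|)$, and
\begin{equation}\label{Gamma}
\Gamma=2\eta(ub^2+qc)-(q^2+u^2b^2)(S+\eta\xi)-2q\xi S-S\eta^2>0 .
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to 1. In Eq.~(\ref{bulk}) the convergence is uniform on compact subsets of the open disk.

The third result holds at \emph{any} fixed time. Let $Z=(1-\delta)e^{i\theta}$ with $|\theta|\le\pi$, and
\begin{equation}\label{kappa}
\kappa(\theta)=8\sin^2\frac\theta4+\frac\epsilon2 .
\end{equation}
As $\delta\to0$, uniformly in $\theta$,
\begin{equation}\label{edge}
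\Phi\simeq\frac{\kappa^2\big[1+e^{-4\kappa\cos(\theta/2)/(\epsilon\delta)}\big]}{4\pi\epsilon\cos(\theta/4)\,\delta^{5/2}}
\exp\Big[-\frac{\kappa^2}{4\epsilon\delta}-\frac{1-\cos\theta}{\epsilon}+\frac{\epsilon}{32}\Big].
\end{equation}
The OFM action accounts only for the first term of $\kappa$.

Section~\ref{sec:ofm} lists the extremals of the OFM problem. In Sec.~\ref{sec:bulk} we select the optimal ones and obtain Eqs.~(\ref{rate})--(\ref{Gamma}). Section~\ref{sec:edge} deals with the edge, and Sec.~\ref{sec:disc} discusses the results. The appendices contain the algebra, the error estimates and the comparison with known limits.

\section{The position statistics and the OFM}\label{sec:ofm}

In the rescaled time $0\le\tau\le1$ we have $\phi=\sqrt\epsilon\,B(\tau)$, and the final position is
\begin{equation}
\mathcal Z[\phi]=\int_0^1e^{i\phi(\tau)}d\tau .
\end{equation}
We identify complex numbers with plane vectors. Let $\mathcal H$ be the Hilbert space of paths with $\phi(0)=0$ and scalar product $(f_1,f_2)=\int_0^1\dot f_1\dot f_2\,d\tau$. The OFM problem \cite{MM} is
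\begin{equation}\label{var}
s(X,Y)=\min\big\{\tfrac12(\phi,\phi):\ \phi\in\mathcal H,\ \mathcal Z[\phi]=Z\big\}.
\end{equation}

Every point $Z=Re^{i\theta}$ with $R<1$ can be reached. Indeed, consider the paths for which $\phi-\theta$ is odd about $\tau=1/2$. On this connected family $e^{-i\theta}\mathcal Z$ is real and comes arbitrarily close to both $1$ and $-1$. The minimum in Eq.~(\ref{var}) is attained, because the action is lower semicontinuous and its sublevel sets are compact in the uniform norm.

For $R<1$ an optimal path is not constant, so $\sin\phi$ and $\cos\phi$ are linearly independent functions. Hence so are the gradients $n_1,n_2\in\mathcal H$ of the two components of $\mathcal Z$, and there is a Lagrange multiplier $\lambda=\lambda_1+i\lambda_2\ne0$ such that
\begin{equation}\label{EL}
\phi=\lambda_1n_1+\lambda_2n_2 .
\end{equation}
Writing $\lambda=-u^2e^{-i\beta}$, we can recast Eq.~(\ref{EL}) as $\ddot\phi=-u^2\sin(\phi+\beta)$ with $\dot\phi(1)=0$. Up to the mirror symmetry $\phi\to-\phi$, the nonconstant solutions are
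\begin{equation}\label{path}
\phi(\tau)=\psi\big(u(1-\tau)\big)-\psi(u),\qquad \lambda=u^2(-C+iS),
\end{equation}
with $\psi$ from Eq.~(\ref{pend}). The pendulum time $\sigma=u(1-\tau)$ runs backward from the end of the path. All optimal paths are analytic in $\tau$.

With primes denoting $\partial_u$, the quantities (\ref{defs}) obey
\begin{equation}\label{rules}
\psi'=-\eta,\quad \eta'=S,\quad \xi'=C,\quad S'=-\eta C,\quad C'=\eta S,\quad q'=\frac{\eta^2}{2}=C-c .
\end{equation}
The last equality is energy conservation, and it shows that $q>0$. The path (\ref{path}) ends at $Z=e^{-i\psi(u)}(\xi+i\eta)/u$ and has action $uq$, as in Eq.~(\ref{rate}). In terms of the Jacobi functions with parameter $m=\sin^2(a/2)$,
\begin{equation}\label{elliptic}
\sin\frac{\psi(u)}2=\sqrt m\,\mathrm{cd}\,u,\quad
\eta=2\sqrt{m(1-m)}\,\mathrm{sd}\,u,\quad
q=2\big[\mathcal E(u)-(1-m)u-m\,\mathrm{sn}\,u\;\mathrm{cd}\,u\big],
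\end{equation}
where $\mathcal E(u)=\int_0^u\mathrm{dn}^2\sigma\,d\sigma$. The quarter period of the pendulum is the complete elliptic integral $K=K(m)$.

\section{Joint distribution at short times}\label{sec:bulk}

We follow the strategy that Sachkov developed for clamped elasticae \cite{Sachkov,SS}: discard long extremals by a symmetry argument, exclude conjugate points on the remaining ones, and apply a global inversion theorem. In our problem the second step rests on the sum-of-squares identity (\ref{sos}).

\subsection{Extremals with $u>u_*$ are not optimal}

Equations~(\ref{rules}) give
\begin{equation}
\frac{\partial}{\partial u}\,\frac{uY}{S}=\frac{\partial}{\partial u}\Big(\frac{\eta C}{S}-\xi\Big)=\frac{\eta^2}{S^2}.
\end{equation}
For $0<u<K$ we have $S>0$, and $uY/S$ increases from zero. For $K<u<3K$ we have $S<0$. Since $uY=\eta$ is positive at $u=K$ and negative at $u=3K$, the ratio $uY/S$ increases strictly from $-\infty$ to $+\infty$ on this interval. Therefore $Y$ has a single zero $u_*(a)$ in $(0,3K)$, and
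\begin{equation}\label{signs}
K<u_*<3K,\qquad Y>0\ \text{ for }0<u<u_*,\qquad Y<0\ \text{ for }u_*<u<3K .
\end{equation}
As $Y$ changes sign at this unique zero, $u_*(a)$ is continuous. It solves $\mathrm{sn}\,u\;\mathrm{dn}\,u=[2\mathcal E(u)-u]\,\mathrm{cn}\,u$, an equation that also arises for two clamped ends \cite{Sachkov}.

Suppose that $u>u_*$, and replace $\psi(\sigma)$ by $2\psi(u_*)-\psi(\sigma)$ for $\sigma<u_*$. This reflects the final piece of the trajectory in a tangent line that passes through the end point. The action does not change. Neither does the end point, because $\int_0^{u_*}e^{i[\psi(\sigma)-\psi(u_*)]}d\sigma$ is real. The new path differs from the old one but coincides with it on an interval, so it is not analytic and cannot be optimal. Then the old path is not optimal either. Hence every optimal path has $u\le u_*(a)$.

\subsection{Fluctuation determinant}

The second variation of $\frac12(\phi,\phi)-\lambda\cdot\mathcal Z$ at the extremal (\ref{path}) is
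\begin{equation}\label{Q}
Q[v]=(v,v)-(v,Av)=u\int_0^u\big[(\partial_\sigma v)^2-v^2\cos\psi\big]d\sigma,
\qquad (v,Av)=u^2\int_0^1v^2\cos\psi\,d\tau .
\end{equation}
The operator $A$ is of trace class, since the embedding of $\mathcal H$ in $L^2$ is Hilbert--Schmidt. The admissible variations are those orthogonal to $n_1$ and $n_2$:
\begin{equation}\label{adm}
v|_{\sigma=u}=0,\qquad \int_0^u v\,e^{i\psi}d\sigma=0 .
\end{equation}
Let $\Pi$ be the orthogonal projector on them, let $G_{ij}=(n_i,n_j)$, and define
\begin{equation}
\Delta=\det G\;\det(1-\Pi A\Pi).
\end{equation}

By the Gelfand--Yaglom formula \cite{GY}, $\det(1-A)=h(u)$, where $h''+h\cos\psi=0$, $h(0)=1$ and $h'(0)=0$. Thus $h=\partial_a\psi$. Assume first that $h(u)\ne0$. Jacobi's identity for complementary minors gives
\begin{equation}
\Delta=h(u)\det\tilde G,\qquad \tilde G_{ij}=\big(n_i,(1-A)^{-1}n_j\big).
\end{equation}
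Differentiating Eq.~(\ref{EL}) along the family of extremals, we obtain $(1-A)\,d\phi=\sum_jn_j\,d\lambda_j$, and so $dZ=\tilde G\,d\lambda$. Hence $\det\tilde G$ is the ratio of the two Jacobians
\begin{equation}\label{jac}
\frac{\partial(X,Y)}{\partial(u,a)}=-\frac{\Gamma}{2bu^3},\qquad
\frac{\partial(\lambda_1,\lambda_2)}{\partial(u,a)}=-2u^3h(u).
\end{equation}
The first is calculated in Appendix~\ref{app:jac}, and the second follows from Eq.~(\ref{path}). The factor $h(u)$ cancels:
\begin{equation}\label{Delta}
\Delta=\frac{\Gamma}{4bu^6}.
\end{equation}
By continuity this also holds at the isolated zeros of $h$.

We now show that $Q$ is positive on the admissible variations for all $u\le u_*$. At $u=u_*$ we have $\xi S=\eta C$, and Eq.~(\ref{Gamma}) turns into (see Appendix~\ref{app:jac})
\begin{equation}\label{sos}
-S\,\Gamma=\Big(\frac{q\eta^2}{2}+S\eta-ub^2\Big)^2+b^2\Big(q+\frac{u\eta^2}{2}\Big)^2>0 .
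\end{equation}
Thus $1-\Pi A\Pi$ is invertible along the whole curve $u=u_*(a)$. This operator depends continuously on $a$, so its lowest eigenvalue cannot change sign along the curve. An optimal path for a point of the diameter has $Y=0$ and $u\le u_*$, so it lies on the curve. For this path the lowest eigenvalue is nonnegative. It is therefore positive for all $a$.

For $u<u_*$, extend a variation obeying Eq.~(\ref{adm}) by zero to $u<\sigma\le u_*$. The extension is admissible for $u_*$ and gives the same value to the $\sigma$-integral in Eq.~(\ref{Q}). Hence $Q[v]>0$ for $v\neq0$. We conclude that
\begin{equation}\label{pos}
1-\Pi A\Pi>0\quad\text{and}\quad\Gamma>0\qquad\text{for all }0<a<\pi,\ 0<u\le u_*(a).
\end{equation}

\subsection{Uniqueness of the optimal path}

By Eqs.~(\ref{signs}), (\ref{jac}) and (\ref{pos}), the map $(a,u)\mapsto Z$ is a local diffeomorphism from the connected set $\Omega=\{0<a<\pi,\ 0<u<u_*(a)\}$ into the open upper half-disk. It is also proper. Indeed, a sequence that leaves every compact subset of $\Omega$ has a subsequence of one of three kinds.
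\begin{enumerate}
\item $u\to0$, or $a\to0$, or $a\to\pi$ with $u$ bounded. Then $\phi\to0$ uniformly, and $Z\to1$.
\item $a\to a_0\in(0,\pi)$ and $u\to u_*(a_0)$. Then $Y\to0$.
\item $a\to\pi$ and $u\to\infty$. For $u<3K$ we have $q=\frac12\int|\eta|\,|d\psi|\le3\pi$. Then $\xi/u=c+q/u\to-1$, and $|Z|\to1$.
\end{enumerate}
In each case $Z$ approaches the boundary of the half-disk. A proper local diffeomorphism is a covering map, and the half-disk is simply connected. So the map is a bijection with an analytic inverse. The mirror images of the extremals with $u\le u_*$ end at $Y\le0$. Each point with $Y>0$ therefore has a single candidate for the optimal path, and this candidate is optimal.

Each point of the diameter is the image of a point of the curve $u=u_*(a)$, since an optimal path exists. Suppose it were the image of two. As $\Gamma\ne0$ on the curve, two small disjoint neighborhoods of these points would both cover a neighborhood of $(X,0)$. By Eq.~(\ref{signs}), a point just above the diameter would then have two preimages in $\Omega$, which is impossible. So on the diameter there are exactly two optimal paths, which are mirror images of each other.

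\subsection{Summary}

We have established Eq.~(\ref{rate}). Equation~(\ref{EL}) implies $ds=\lambda\cdot dZ$, that is
\begin{equation}
\partial_Xs=-u^2C,\qquad \partial_Ys=u^2S\qquad(Y>0).
\end{equation}
Since $S<0$ at $u=u_*$, Eq.~(\ref{nu}) follows. The derivative $\partial_Ys$ jumps by $-2\nu(X)$ across the diameter, where the optimal path switches to its mirror image. This is a first-order dynamical phase transition.

By Eq.~(\ref{pos}) all the optimal paths are nondegenerate. Appendix~\ref{app:laplace} shows that each of them, continued analytically to nearby end points, contributes
\begin{equation}\label{one}
\frac{e^{-s/\epsilon}}{2\pi\epsilon\sqrt\Delta}\,[1+o(1)]
=\frac{u^3}{\pi\epsilon}\sqrt{\frac b\Gamma}\;e^{-uq/\epsilon}\,[1+o(1)]
\end{equation}
to $\Phi$, and that all other paths are negligible. Away from the diameter there is one such contribution. As $Y\to0$ there are two. The ratio of their prefactors tends to 1, and their actions differ by $2\nu(X)|Y|\,[1+O(Y^2)]$. Both cases are described by Eq.~(\ref{bulk}).

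Consider, for example, a return to the starting point. Here $\xi=\eta=0$, so $u=2K$, and $m=0.8261\dots$ solves $2\mathcal E(K)=K$. Then $\Gamma=bu^2$, and
\begin{equation}
\Phi(0,0)\simeq\frac{8K^2}{\pi\epsilon}\,e^{-4K^2(2m-1)/\epsilon}.
\end{equation}
The number $4K^2(2m-1)=14.05\dots$ is the known energy of the teardrop loop \cite{YS}.

\section{Edge of the support at all times}\label{sec:edge}

Now $\epsilon>0$ is fixed and arbitrary, and it suffices to take $0\le\theta\le\pi$. The angle $\vartheta=\theta-\phi$ is a Brownian motion starting at $\theta$. Let
\begin{equation}
U=\int_0^1(1-\cos\vartheta)\,d\tau,\qquad V=\int_0^1\sin\vartheta\,d\tau .
\end{equation}
Since $e^{-i\theta}\mathcal Z=1-U-iV$, the value of $\Phi$ at $Z=(1-\delta)e^{i\theta}$ equals the density of $(U,V)$ at $(\delta,0)$. We tilt the probability measure so as to make this point typical, and then prove a local limit theorem.

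\subsection{Generating function}

Set $p=\omega^2/\epsilon$ and $M(\omega,\theta)=\langle e^{-pU}\rangle$. As in Ref.~\cite{Basu2019}, the Feynman--Kac formula gives
\begin{equation}
M(\omega,\theta)=\big(e^{-H}1\big)(\theta),\qquad H=-\frac\epsilon2\,\partial_\vartheta^2+p\,(1-\cos\vartheta),
\end{equation}
where $H$ acts on $2\pi$-periodic functions. As $\omega\to\infty$ the ground state of $H$ dominates, even at angles where it is exponentially small. In Appendix~\ref{app:M} we prove that
\begin{equation}\label{M}
M(\omega,\theta)\simeq\frac{\sqrt2\,(1+\rho)}{\cos(\theta/4)}\exp\Big[-\frac{\omega\kappa(\theta)}{\epsilon}+\frac{\epsilon}{32}\Big],
\qquad \rho=e^{-8\omega\cos(\theta/2)/\epsilon},
\end{equation}
uniformly for $|\theta|\le\pi+o(1)$. The term $\rho$ comes from the particles that turn to the direction $\theta$ the long way round.

\subsection{Joint distribution}

Choose $\omega=\kappa(\theta)/(2\delta)$. Let $\langle\dots\rangle_p$ denote the average with the weight $e^{-pU}/M$, and introduce
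\begin{equation}\label{resc}
\tilde U=\frac{\omega^{3/2}}{\epsilon}(U-\delta),\qquad \tilde V=\frac{\omega}{\sqrt\epsilon}\,V .
\end{equation}
A tilt in $V$ only rotates the potential in $H$ and changes its depth. Therefore, for real $l_1$ and $l_2$,
\begin{equation}\label{mgf}
\big\langle e^{l_1\tilde U+l_2\tilde V}\big\rangle_p=
\exp\Big(\hat p-p_1-\frac{l_1\kappa\sqrt\omega}{2\epsilon}\Big)\frac{M(\hat\omega,\theta-\beta)}{M(\omega,\theta)},
\end{equation}
where $p_1=p\,(1-l_1/\sqrt\omega)$, $\hat p\,e^{i\beta}=p_1+il_2\omega/\sqrt\epsilon$ and $\hat\omega=\sqrt{\epsilon\hat p}$. As $\omega\to\infty$,
\begin{equation}
\hat p-p_1\to\frac{l_2^2}{2},\qquad
\hat\omega=\omega-\frac{l_1\sqrt\omega}{2}-\frac{l_1^2}{8}+o(1),\qquad
\hat\omega\beta\to l_2\sqrt\epsilon .
\end{equation}

To obtain uniformity in $\theta$ it is enough to consider sequences $\delta\to0$ along which $\theta$ and $\rho$ converge. Inserting Eq.~(\ref{M}) in Eq.~(\ref{mgf}) and using $d\kappa/d\theta=2\sin(\theta/2)$, we find
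\begin{equation}
\big\langle e^{l_1\tilde U+l_2\tilde V}\big\rangle_p\to
\exp\Big[\frac{\kappa l_1^2}{8\epsilon}+\frac{l_2^2}{2}+\frac{2l_2\sin(\theta/2)}{\sqrt\epsilon}\Big]\,
\frac{1+\rho\,e^{-4l_2/\sqrt\epsilon}}{1+\rho}.
\end{equation}
Convergence of the generating functions implies convergence in distribution. In the limit, $\tilde U$ is a centered Gaussian variable of variance $\kappa/(4\epsilon)$, independent of $\tilde V$. The limit of $\rho$ can be nonzero only if $\theta\to\pi$. So the limit law of $\tilde V$ is a mixture of Gaussians of unit variance with means $\pm2\sin(\theta/2)/\sqrt\epsilon$. Whatever the weights of the mixture, the limit density at the origin is
\begin{equation}\label{d0}
d_0=\frac1\pi\sqrt{\frac\epsilon\kappa}\;e^{-(1-\cos\theta)/\epsilon}.
\end{equation}

Appendix~\ref{app:llt} shows that the densities converge as well. Undoing the rescaling and the tilt, we obtain
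\begin{equation}
\Phi\simeq M(\omega,\theta)\,e^{p\delta}\,\frac{\omega^{5/2}}{\epsilon^{3/2}}\,d_0 .
\end{equation}
For our choice of $\omega$ we have $p\delta-\omega\kappa/\epsilon=-\kappa^2/(4\epsilon\delta)$, and we arrive at Eq.~(\ref{edge}).

\subsection{Marginal distributions}

The same argument, applied to $\tilde U$ alone, gives the density $\Phi_\theta$ of the projection $X\cos\theta+Y\sin\theta$ at the value $1-\delta$:
\begin{equation}\label{marg}
\Phi_\theta\simeq\frac{\kappa\,(1+\rho)}{\sqrt{2\pi\epsilon}\,\cos(\theta/4)\,\delta^{3/2}}
\exp\Big(-\frac{\kappa^2}{4\epsilon\delta}+\frac{\epsilon}{32}\Big).
\end{equation}
Setting $\theta=\pi$ and $\theta=\pi/2$, we find for the marginal distributions of $x$ and $y$, at any $t>0$,
\begin{align}
-\ln p_x(x\to-v_0t,t)&\simeq\frac{2v_0}{D(v_0t+x)}\Big(1+\frac{Dt}{4}\Big)^2,\label{px}\\
-\ln p_y(|y|\to v_0t,t)&\simeq\frac{(3-2\sqrt2)\,v_0}{D(v_0t-|y|)}\Big(1+\frac{Dt}{4-2\sqrt2}\Big)^2.\label{py}
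\end{align}
Without the squared factors these are the OFM results of Ref.~\cite{MM}. The essential singularities are thus present at all times, but they have the OFM strength only in the limit $Dt\to0$.

\section{Summary and discussion}\label{sec:disc}

Equations~(\ref{rate})--(\ref{Gamma}) give the short-time position distribution of the ABP throughout the open disk, and Eq.~(\ref{path}) gives the optimal paths. At every fixed $|X|<1$ the distribution has a valley at $Y=0$. On the scale $|Y|\sim\epsilon$ the valley has the profile $\Phi(X,0)\cosh[\nu(X)Y/\epsilon]$, which rounds off the phase transition at finite times.

Equation~(\ref{edge}) describes the edge at all times, and the two terms of $\kappa$ have a simple meaning. To get close to the edge the particle must first turn quickly to the direction $\theta$, which gives the term $8\sin^2(\theta/4)$. It must then hold this direction against the noise, which gives the term $\epsilon/2=Dt$. Both costs diverge at the same rate as $\delta\to0$, so a large action does not by itself make the OFM exact. The same combination of bending energy and confinement entropy appears in the force--extension relation of anchored or kinked DNA found by Kuli\'c \textit{et al.} \cite{Kulic}, and the exponent $\kappa^2/(4\epsilon\delta)$ is its planar counterpart.

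Our two formulas are proved in separate limits: $\epsilon\to0$ away from the edge, and $\delta\to0$ at fixed $\epsilon$. They match each other (Appendix~\ref{app:match}), but we have not proved an error estimate that is uniform when $\epsilon$ and $\delta$ vanish together.

\appendix

\section{The Jacobian and the sum of squares}\label{app:jac}

Equations~(\ref{rules}) give $(q\eta+2S)'=qS-\eta(C+c)$ and $(q\eta+2S)''=-C\,(q\eta+2S)$. Comparing the initial values, we find
\begin{equation}
2b\,h=q\eta+2S,\qquad 2b\,h'=qS-\eta(C+c).
\end{equation}
The function $\eta$ solves the same linear equation as $h$, and their Wronskian is $h\eta'-h'\eta=b$. Hence
\begin{equation}
\partial_a\eta=-h',\qquad \partial_a\xi=-\int_0^uh\,\eta'\,d\sigma=-\frac{h\eta+ub}{2}.
\end{equation}
Differentiating $uZ=e^{-i\psi(u)}(\xi+i\eta)$, we obtain
\begin{align}
u^2e^{i\psi(u)}\partial_uZ&=-\big(q+\tfrac12u\eta^2\big)+i\,(uS+u\eta\xi-\eta),\\
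2bu\,e^{i\psi(u)}\partial_aZ&=\big(\tfrac12q\eta^2+S\eta-ub^2\big)-i\,\big[qS-\eta(C+c)+\xi(q\eta+2S)\big].
\end{align}
Their cross product is
\begin{equation}
2bu^3\,\frac{\partial(X,Y)}{\partial(u,a)}=
\big(q+\tfrac12u\eta^2\big)\big[qS-\eta(C+c)+\xi(q\eta+2S)\big]
-(uS+u\eta\xi-\eta)\big(\tfrac12q\eta^2+S\eta-ub^2\big).
\end{equation}
We expand the right side and use $\eta^2(C+c)=2(b^2-S^2)$ and $q\eta^3=2q\eta(C-c)$. The result is $-\Gamma$, as stated in Eq.~(\ref{jac}).

When $\xi S=\eta C$, multiplying Eq.~(\ref{Gamma}) by $-S$ gives
\begin{equation}
-S\,\Gamma=(q^2+u^2b^2)(S^2+\eta^2C)+2S\eta\big(\tfrac12q\eta^2-ub^2\big)+S^2\eta^2 .
\end{equation}
Since $S^2+\eta^2C=b^2+\eta^4/4$, the first term equals $(\frac12q\eta^2-ub^2)^2+b^2(q+\frac12u\eta^2)^2$. This proves Eq.~(\ref{sos}).

\section{Laplace method for the density}\label{app:laplace}

We use the Laplace method on Wiener space in the manner of Refs.~\cite{BenArous,DFJV}. From here on $c_1$ and $C_1$ denote positive constants that may change from line to line. To prove uniformity on compact sets, it suffices to evaluate $\Phi$ at points $Z_\epsilon\to Z_0$ with $|Z_0|<1$. By Eq.~(\ref{pos}), each optimal path for $Z_0$ continues to an extremal $\phi_*$ that ends at $Z_\epsilon$. Around each $\phi_*$ we insert a smooth cutoff, equal to 1 for $\|\phi-\phi_*\|_2\le r$ and to 0 for $\|\phi-\phi_*\|_2\ge2r$. Here $\|\cdot\|_2$ is the $L^2$ norm, and $r$ is small and fixed.

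\emph{Distant paths.} The vector field $\partial_\phi$ and its first two brackets with the drift $\cos\phi\,\partial_x+\sin\phi\,\partial_y$ form an orthonormal frame, so H\"ormander's condition holds uniformly. By the Kusuoka--Stroock estimate \cite{KS}, each moment of the inverse Malliavin matrix of $(x,y,\phi)$ is then bounded by a power of $1/\epsilon$ as $\epsilon\to0$. The same follows for the submatrix corresponding to $\mathcal Z$. H\"ormander's condition also implies that $\Phi$ is infinitely differentiable on the whole plane for every $\epsilon>0$.

We can multiply the weight of the distant paths by a smooth function of $\mathcal Z$ that equals 1 near $Z_0$ and vanishes for $|\mathcal Z-Z_0|\ge r'$. The weight is then supported in the closed set $F$ of paths that have $|\mathcal Z-Z_0|\le r'$ and lie at an $L^2$ distance at least $r/2$ from the optimal paths for $Z_0$. Malliavin integration by parts (Ref.~\cite{Nualart}, Sec.~2.1) and H\"older's inequality bound the corresponding density by $C_1\epsilon^{-N}\,\mathrm{Prob}(F)^{\gamma}$ for any $\gamma<1$, where $C_1$ and $N$ depend on $\gamma$. By compactness, the least action $s_F$ on $F$ exceeds $s(Z_0)$ when $r'$ is small. Schilder's theorem \cite{DZ} states that $\limsup\epsilon\ln\mathrm{Prob}(F)\le-s_F$. Taking $\gamma$ close to 1, we see that the distant paths contribute exponentially less than Eq.~(\ref{one}).

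\emph{Nearby paths.} The Cameron--Martin shift $\phi=\phi_*+\sqrt\epsilon B$ and Eq.~(\ref{EL}) produce the weight
\begin{equation}
\exp\big(-s/\epsilon-\lambda\cdot\mathcal Z'B/\sqrt\epsilon\big),
\end{equation}
where $s$ and the derivative $\mathcal Z'$ are evaluated at $\phi_*$. Let $e_1,e_2$ be an orthonormal basis of the span of $n_1,n_2$, and write $B=w+\zeta_1e_1+\zeta_2e_2$ with $\mathcal Z'w=0$. The $\zeta_j$ are standard Gaussian variables independent of $w$, and this decomposition is continuous in $L^2$.

The derivative of $\mathcal Z$ is Lipschitz in $L^2$. So, for small $r$, the equation $\mathcal Z[\phi]=Z_\epsilon$ determines $\zeta$ uniquely as a function of $w$ within the cutoff, and $|\zeta|\le C_1\sqrt\epsilon\,\|w\|_2^2$. The Jacobian is $|\partial\mathcal Z/\partial\zeta|=\epsilon\sqrt{\det G}\,[1+O(\sqrt\epsilon\,\|w\|_2)]$. Taylor expansion of the constraint gives
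\begin{equation}\label{taylor}
-\frac{\lambda\cdot\mathcal Z'B}{\sqrt\epsilon}=\frac12(w,Aw)+O\big(\sqrt\epsilon\,\|w\|_2\|w\|_\infty^2\big),
\end{equation}
with $(w,Aw)$ defined by the last integral in Eq.~(\ref{Q}).

The error in Eq.~(\ref{taylor}) tends to zero for each $w$, and within the cutoff it is at most $C_1r\|w\|_\infty^2$. By Eq.~(\ref{pos}), $e^{(w,Aw)/2}$ has a bounded moment of some order greater than 1. The norm $\|w\|_\infty$ has Gaussian tails. For small $r$, H\"older's inequality therefore gives uniform integrability, and we can pass to the limit in the average over $w$. The contribution to $\Phi$ is asymptotic to
\begin{equation}
\frac{e^{-s/\epsilon}}{2\pi\epsilon\sqrt{\det G}}\,\big\langle e^{(w,Aw)/2}\big\rangle
=\frac{e^{-s/\epsilon}}{2\pi\epsilon\sqrt{\det G\,\det(1-\Pi A\Pi)}},
\end{equation}
which is Eq.~(\ref{one}).

\section{Asymptotics of the generating function}\label{app:M}

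In this appendix and the next, $\epsilon$ is fixed and $\omega\to\infty$. We use the following facts about the Mathieu equation (Ref.~\cite{DLMF}, Sec.~28.8). The two lowest eigenvalues of $H$ are
\begin{equation}\label{E}
E_0=\frac\omega2-\frac{\epsilon}{32}+O(\omega^{-1}),\qquad E_1=\frac{3\omega}2+O(1).
\end{equation}
The ground state $\Psi>0$, normalized by $\Psi(0)=1$, tends to $e^{-z^2/2}$ uniformly for bounded $z=\vartheta\sqrt{\omega/\epsilon}$.

Let $v=1-\cos\vartheta$. We call the set $I=\{v\le L/\omega\}$, with $L=10+2\epsilon$, the well. The variable $z$ is bounded on $I$.

\emph{The ground state on the whole circle.} The usual WKB function
\begin{equation}
f(\vartheta)=\frac{\exp[-8(\omega/\epsilon)\sin^2(\vartheta/4)]}{\cos(\vartheta/4)}
\end{equation}
satisfies, exactly,
\begin{equation}
Hf=\Big(\frac\omega2-\frac{\epsilon}{32}-\frac{\epsilon}{16}\tan^2\frac\vartheta4\Big)f,\qquad|\vartheta|<2\pi .
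\end{equation}
Multiply $f$ by a fixed smooth even cutoff, equal to 1 for $|\vartheta|\le5\pi/4$ and to 0 for $|\vartheta|\ge3\pi/2$. Let $g$ be the sum of all $2\pi$-translates of the product. Where the cutoff of one term varies, that term is exponentially smaller than a neighboring one. Hence $\mu=Hg/g$ equals $\omega/2-\epsilon/32+O(v)$. Outside the well this gives $|\mu-E_0|\le C_1v$ and $pv-\mu\ge pv/2$.

For any $\gamma>0$,
\begin{equation}
\frac{(H-E_0)g^\gamma}{g^\gamma}=\mu-E_0+(1-\gamma)\Big[pv-\mu+\frac{\gamma\epsilon}{2}(\partial_\vartheta\ln g)^2\Big].
\end{equation}
So outside the well $g^\gamma$ is a supersolution for $\gamma=1-2C_1/p$ and a subsolution for $\gamma=1+2C_1/p$. Both functions equal $g\,[1+O(1/\omega)]$, because $\ln g=O(\omega)$. In the well, $\Psi/g\to1$. The maximum principle applies outside the well, where $pv>E_0$, and shows that $\Psi\simeq g$ uniformly on the circle. Laplace's method then gives $N_0\equiv\int\Psi\big/\int\Psi^2\to\sqrt2$.

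\emph{The excited states.} Let $M_\tau=e^{-\tau H}1$. The spectral expansion, with the free heat kernel bound for one time step $1/\omega$, gives
\begin{equation}\label{spec}
M_\tau=N_0e^{-E_0\tau}\Psi+O\big(\omega^{1/4}e^{-E_1\tau}\big),\qquad \tfrac12\le\tau\le1 .
\end{equation}
In the well $\Psi\ge c_1$, so the relative error there tends to zero.

For a starting point outside the well, we stop the Brownian motion at the time $\tau_I$ when it first hits $I$. The paths with $\tau_I>1/2$ have weight at most $e^{-L\omega/(2\epsilon)}$. The strong Markov property gives
\begin{equation}\label{stop}
M_1(\theta)=\Big\langle e^{-p\int_0^{\tau_I}v\,d\tau}\,M_{1-\tau_I}\big(\vartheta(\tau_I)\big);\ \tau_I\le\tfrac12\Big\rangle+O\big(e^{-L\omega/(2\epsilon)}\big).
\end{equation}
The same relation holds with $M_\tau$ replaced by $N_0e^{-E_0\tau}\Psi$. By Eq.~(\ref{spec}), the ratio of the two averages tends to 1. The error term is exponentially small compared with $e^{-E_0}\Psi\ge c_1e^{-(8+\epsilon)\omega/(2\epsilon)}$. Therefore $M_1\simeq\sqrt2\,e^{-E_0}g$ uniformly on the circle.

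Finally, for $0<\theta\le\pi+o(1)$ only two terms contribute to $g$. Before the cutoff their ratio is $f(2\pi-\theta)/f(\theta)=\rho\cot(\theta/4)$. The second term matters only when $\theta\to\pi$, and then $\cot(\theta/4)\to1$. This proves Eq.~(\ref{M}).

\section{Convergence of the tilted density}\label{app:llt}

Let $\chi(k)$, with $k\in\mathbb R^2$, be the characteristic function of $(\tilde U,\tilde V)$ under the tilted measure. We will prove two bounds, uniform in $\theta$:
\begin{align}
|\chi(k)|&\le C_1e^{-c_1\min(|k|^2,\,\omega)},\label{b1}\\
|\chi(k)|&\le C^{(n)}p^n\,e^{C_1\omega}\,|k|^{-n}\qquad\text{for every }n .\label{b2}
\end{align}
By Eq.~(\ref{b1}), $\chi$ is dominated by a fixed Gaussian for $|k|\le\sqrt\omega$, and its integral over $\sqrt\omega\le|k|\le e^{c_1\omega/3}$ tends to zero. By Eq.~(\ref{b2}) with a large fixed $n$, so does its integral over larger $|k|$. Thus the pointwise convergence of $\chi$, established in Sec.~\ref{sec:edge}, is convergence in $L^1$, and the densities converge uniformly. The same reasoning on the line $k_2=0$ justifies Eq.~(\ref{marg}).

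To prove Eq.~(\ref{b2}), recall that $\Phi$ is smooth and has compact support, on which $U\ge0$. The $n$th derivatives of the tilted density $e^{-pU}\Phi/M$ are therefore $O(p^n/M)$, and $1/M\le e^{C_1\omega}$. We integrate by parts $n$ times and note that the rescaling (\ref{resc}) only increases the frequencies.

To prove Eq.~(\ref{b1}), we cut time into steps of length $1/\omega$. In the variables $z=\vartheta/\sqrt\hbar$ and $\sigma=\omega\tau$, where $\hbar=\epsilon/\omega$, the path is a standard Brownian motion. One step is described by the operator
\begin{equation}
T_kF(z)=\big\langle e^{-W_1+ik\cdot W/\sqrt\omega}\,F(z(1))\big\rangle_{z(0)=z},\qquad
W=\int_0^1\Big(\frac{1-\cos(\sqrt\hbar z)}{\hbar},\ \frac{\sin(\sqrt\hbar z)}{\sqrt\hbar}\Big)d\sigma,
\end{equation}
which acts in $L^2$ of the rescaled circle. Note that $T_0=e^{-H/\omega}$.

Consider a Brownian bridge with both ends in $J=[-1,1]$. Write it as $w(\sigma)+\sqrt2\,(\zeta_1\sin\pi\sigma+\zeta_2\sin2\pi\sigma)$, where the Gaussian amplitudes $\zeta_j$ are independent of $w$. The probability that $\|w\|_\infty\le2$ is bounded below. For such $w$ and bounded $\zeta$, the map $\zeta\mapsto W$ converges with two derivatives, as $\hbar\to0$, to $\zeta\mapsto(\frac12\int z^2,\int z)$. At $\zeta=(0,3)$ the limit map has
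\begin{equation}
\frac{\partial W_2}{\partial\zeta_1}=\frac{2\sqrt2}{\pi},\qquad
\frac{\partial W_2}{\partial\zeta_2}=0,\qquad
\frac{\partial W_1}{\partial\zeta_2}\ge3-2=1 .
\end{equation}
So the map is locally invertible, uniformly in $w$ and in small $\hbar$. Given $w$, the law of $W$, weighted by $e^{-W_1}$, therefore dominates a fixed multiple of the Lebesgue measure on a disk of fixed radius. The average of $e^{ik\cdot W/\sqrt\omega}$ over such a disk has modulus at most $1-c_1\gamma_k$, where $\gamma_k=\min(1,|k|^2/\omega)$. It follows that the kernels obey
\begin{equation}
|T_k(z,z')|\le T_0(z,z')-c_1\gamma_k\,1_J(z)\,1_J(z').
\end{equation}

The right side is a symmetric nonnegative kernel, so its norm is the supremum of its quadratic form. For a real unit vector $F$, let $F_\perp$ be its component orthogonal to $\Psi$. The gap in Eq.~(\ref{E}) gives $\int F\,T_0F\le e^{-E_0/\omega}-c_1\|F_\perp\|^2$. Also $(\int_JF)^2+\|F_\perp\|^2\ge c_1$, because $\int_J\Psi\ge c_1\|\Psi\|$. Together these give
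\begin{equation}
\|T_k\|\le e^{-E_0/\omega-c_1\gamma_k}.
\end{equation}

Let $M^{(k)}_\tau$ be $M_\tau$ with the phase factor included, so that $|\chi(k)|=|M_1^{(k)}(\theta)|/M_1(\theta)$. For $\frac12\le\tau\le1$ write $M^{(k)}_\tau=T_k^{\,j+1}M^{(k)}_{\tau_0}$, with $1\le\omega\tau_0<2$ and $j\ge\omega\tau-3$. We have $|M^{(k)}_{\tau_0}|\le M_{1/\omega}\le C_1e^{-c_1z^2}$ for $|\vartheta|\le\pi$, since during one step a path either moves by $|z|/2$ or accumulates $W_1\ge c_1z^2$. So $M^{(k)}_{\tau_0}$ is bounded in $L^2$. The leftmost factor $T_k$ is bounded from $L^2$ to $L^\infty$. Hence
\begin{equation}
|M^{(k)}_\tau|\le C_1e^{-E_0\tau-c_1\gamma_k\omega}.
\end{equation}
In the well this is at most $C_1e^{-c_1\gamma_k\omega}M_\tau$, by Eq.~(\ref{spec}). Stopping at $\tau_I$, as in Eq.~(\ref{stop}), we extend this bound at $\tau=1$ to every starting point, with an additional term $O(e^{-c_1\omega})M_1$. This proves Eq.~(\ref{b1}).

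\section{Matching of the asymptotics}\label{app:match}

The following comparisons are consistency checks and are not used in the proofs.

\emph{The zero-noise point.} At fixed $u$, the path (\ref{path}) becomes $(\pi-a)\{\cosh u-\cosh[u(1-\tau)]\}$ as $a\to\pi$, and $a\{\cos[u(1-\tau)]-\cos u\}$ as $a\to0$. These are branches I and II of Ref.~\cite{MM}. In the second limit $u_*$ tends to the root $4.493\dots$ of $\tan u=u$, and $\nu\simeq2u_*\sqrt{1-X}$. This agrees with the large-argument expansion of the scaling function of Ref.~\cite{MM}, in which the corner is already implicit.

\emph{Typical fluctuations and long times.} For $\theta=0$ we have $\kappa=Dt$, and Eq.~(\ref{marg}) reads
\begin{equation}
\Phi_0\simeq\frac{\sqrt{Dt}}{2\sqrt\pi\,\delta^{3/2}}\exp\Big[-Dt\Big(\frac1{8\delta}-\frac1{16}\Big)\Big].
\end{equation}
For $Dt\ll1$ this is the tail found in Ref.~\cite{Basu2018}, including the prefactor. The two terms in the exponent are the first two terms of the edge expansion of the long-time rate function of Ref.~\cite{Basu2019}.

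\emph{Equations (\ref{bulk}) and (\ref{edge}).} Let $u\to\infty$ at fixed $\theta_1=\pi-\psi(u)\in(0,\pi)$. Up to exponentially small terms, $q=4\sin^2(\theta_1/4)$, $\eta=2\sin(\theta_1/2)$ and $\xi=q-u$. Also $b\simeq8e^{-u}\tan(\theta_1/4)$ and $\Gamma\simeq2uq\eta$. The end point has $\delta=q/u-\eta^2/(2u^2)+O(u^{-3})$ and $\theta=\theta_1-\eta/u+O(u^{-2})$. With $\kappa_0=8\sin^2(\theta/4)$ we obtain $u=\kappa_0/(2\delta)+O(\delta)$ and
\begin{equation}
s=\frac{\kappa_0^2}{4\delta}+1-\cos\theta+O(\delta),\qquad
\frac{u^3}{\pi\epsilon}\sqrt{\frac b\Gamma}\simeq\frac{\kappa_0^2\,e^{-\kappa_0/(4\delta)}}{4\pi\epsilon\cos(\theta/4)\,\delta^{5/2}} .
\end{equation}
Expanding Eq.~(\ref{edge}) at small $\epsilon$, with $\kappa=\kappa_0+\epsilon/2$, gives the same action, up to the $O(\delta)$ term, and the same prefactor.

\end{document}
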